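\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\fU}{\mathfrak U}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\cone}{cone}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\begin{document}

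\title[Algebraization of formal sheaves]{Algebraization of Formal Sheaves and Cohomological Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coherent sheaf on the $I$-adic completion of a punctured spectrum is known to be algebraizable if its depth is large compared with the number $d$ of equations defining $V(I)$. The Stacks project asks whether $d$ can be replaced by the cohomological dimension of $I$, and how far the hypotheses are necessary. We show that the first question has a negative answer for every $d\geq 2$, but that $d$ can be replaced by the number of layers in an affine stratification of the complement of $V(I)$. We also reduce the depth hypothesis to a sharp one, which holds for every $(S_2)$ sheaf of pure dimension at least $d+3$. It follows that a smooth projective variety stratified by affine varieties has the same \'etale fundamental group as its 2-skeleton, in any characteristic.
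\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\fm)$ be a complete Noetherian local ring, and let $I\subset\fm$ be an ideal. Put $X=\Spec A$, $Y=V(I)$, $U=X-\{\fm\}$, and let $\fU$ be the formal completion of $U$ along $U\cap Y$. A coherent sheaf $\cF$ on $\fU$ is \emph{algebraizable} if it is the completion of a coherent sheaf on $U$. Grothendieck \cite{SGA2} derived his Lefschetz theorems for the fundamental group and the Picard group from a criterion of algebraizability for principal $I$. Criteria for ideals with several generators go back to Raynaud \cite{R} and Faltings \cite{F1}.

The hypotheses of such criteria involve the prime ideals $\fp$ of the complete local rings $R_y=\widehat\cO_{X,y}$, where $y\in U\cap Y$. Call $\fp$ \emph{outer} if it does not contain $I$, and put $\delta(\fp)=\dim R_y/\fp+\dim\overline{\{y\}}$. The most general results we know of are those in the chapter ``Algebraic and Formal Geometry'' of \cite{St}. They say that $\cF$ is algebraizable if
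\begin{equation}\label{old}
\depth\cF_\fp\geq d+3-\delta(\fp)\qquad\text{for all outer }\fp,
\end{equation}
provided that either $Y$ is cut out by $d$ equations, or $d=1$ and $X-Y$ is affine. In both cases $\cd(A,I)\leq d$, that is, the functors $H^i_I$ vanish for $i>d$.

The remark following the proposition ``Algebraization for ideals with few generators'' in \cite{St} leaves two questions open. Does the proposition remain true if one only assumes $\cd(A,I)\leq d$? And to what extent are its hypotheses necessary?

The answer to the first question is no, for every $d\geq2$ (Theorem \ref{counter}). The counterexamples are line bundles, and $U$ is regular. They also show that no bound of the form $d+c$, with $c$ a constant, can take the place of $d+3$ in \eqref{old}.

The two known cases nevertheless have a common generalization, and this is our main result (Theorem \ref{main}). It is enough to have a chain of closed subsets $Y=Y_0\subset\dots\subset Y_d=X$ with all the differences $Y_i-Y_{i-1}$ affine. In the language of Roth and Vakil \cite{RV}, the affine stratification number of $X-Y$ should be less than $d$. Moreover, \eqref{old} can be weakened to
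\begin{equation}\label{new}
\depth\cF_\fp\geq\min\bigl(2,\ d+3-\delta(\fp)\bigr)\qquad\text{for all outer }\fp .
\end{equation}
Thus depth greater than two is never needed, however large $d$ is. Neither of the constants $2$ and $d+3$ can be lowered (Remark \ref{sharp}). Condition \eqref{new} is the formal counterpart of the gap sheaf condition in Siu's extension theorem for analytic sheaves \cite{Si}.

Let us indicate the proof. When $Y$ is given by $d$ equations, one can blow up to make $I$ principal, as in \cite{St}; the fibers of the blow-up have dimension less than $d$. A stratification gives no such bound, so we remove the strata one at a time instead. Two things have to be arranged.

First, a layer $Y_i-Y_{i-1}$ need not be the complement of a Cartier divisor, and restriction to a thickening of $Y_{i-1}$ may destroy depth. We restore the depth by truncating the Grothendieck dual. This is the device used in Deligne's construction of perverse coherent $t$-structures, as presented by Bezrukavnikov \cite{B}. Since the layer is affine, the truncated complex still controls cohomology modulo the ideal of $Y_{i-1}$, which is what the Nakayama argument of \cite[IX]{SGA2} requires.

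Second, the complexes obtained in this way need not be algebraizable. So the induction carries a weaker assertion, which concerns only their cohomology in low degrees. Working with complexes has a further benefit: the same truncation, applied to $\cF$ itself, accounts for the passage from \eqref{old} to \eqref{new}.

\section{Preliminaries}\label{prel}

For the application to projective varieties we need a slightly more general setting. Let $A$ be a Noetherian ring, complete with respect to an ideal $I$, and having a dualizing complex $\omega$. Put $X=\Spec A$ and $Y=V(I)$. Fix a closed subset $Z\subset Y$, put $U=X-Z$, and let $\fU$ be the completion of $U$ along $U\cap Y$. We assume that
\begin{equation}\label{norm}
R\Gamma_Z(\omega)\in D^{\geq0}(A);
\end{equation}
this can always be achieved by a shift. By the \emph{local case} we mean the setting of the Introduction, with $Z=\{\fm\}$ and $\omega$ the normalized dualizing complex.

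For $y\in\fU$ the stalk $\cO_y$ of $\cO_\fU$ is a Noetherian local ring, faithfully flat over $\cO_{X,y}$, with completion $R_y=\widehat\cO_{X,y}$. For a complex $M$ of $A$-modules we write $\widehat M=M\otimes_A\cO_\fU$. A coherent sheaf on $\fU$ is algebraizable if it has the form $\widehat M$ for a finite $A$-module $M$.

The complex $\omega\otimes_AR_y$ is dualizing for $R_y$. For a prime $\fp\subset R_y$ let $-\delta(\fp)$ be the unique degree in which its localization at $\fp$ has local cohomology. In the local case this agrees with the definition of $\delta$ given above. As before, $\fp$ is outer if it does not contain $I$. For a complex $\cG$ on $\fU$ we put $\cG_\fp=\cG_y\otimes_{\cO_y}(R_y)_\fp$.

Let $D$ be the derived category of complexes of $\cO_\fU$-modules with bounded coherent cohomology. We write $\cH^j(\cG)$ for cohomology sheaves, and $H^j(\cG)$ for the $A$-module $H^j(\fU,\cG)$. Put $\DD\cG=R\mathcal Hom(\cG,\widehat\omega)$.

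\begin{Lem}\label{dual}
a) $\DD$ is an anti-equivalence of $D$ with itself, and $\DD^2\cong\mathrm{id}$. For a finite $A$-module $M$, the complex $\DD\widehat M$ is the completion of $\RHom_A(M,\omega)$.

b) For $\cG\in D$ we have $H^j_\fp(\cG_\fp)\neq0$ if and only if $\cH^{-j-\delta(\fp)}(\DD\cG)_\fp\neq0$.

c) If $\cE$ is a coherent sheaf, and $\delta(\fq)\leq a$ for all primes $\fq\subset\fp$ with $\cE_\fq\neq0$, then $(\DD\cE)_\fp\in D^{\geq-a}$.
\end{Lem}

\begin{proof}
Objects of $D$ are pseudo-coherent. Hence $\DD\cG$ has coherent cohomology, and its formation commutes with passing to stalks and with flat base change. All the assertions can therefore be checked over the rings $R_y$, where they are standard \cite[V]{H1}. Boundedness in (a) is uniform in $y$, because $\omega$ has finite injective dimension. Part (b) is local duality. For (c), represent $\omega\otimes R_y$ by the complex whose term of degree $-i$ is the sum of the injective hulls of the modules $R_y/\fq$ with $\delta(\fq)=i$.
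\end{proof}

For an ideal $J\subset A$ we say that $\cG\in D$ is \emph{$J$-torsion} if a power of $J$ kills its cohomology sheaves. By d\'evissage, this holds if and only if a power of $J$ kills $\mathrm{id}_\cG$. Hence $\DD$ preserves $J$-torsion objects.

\begin{Def}
For an integer $s$ let $D_s\subset D$ consist of those $\cG$ for which $\DD\cG\in D^{\leq-s}$. For $\cG\in D$ put
$$\sigma_s\cG=\DD\,\tau_{\leq-s}\,\DD\cG .$$
\end{Def}

The functor $\sigma_s$ is a perverse truncation in the sense of \cite{B}; compare the construction of $\cF^+$ in the proof of Theorem 1 there. It preserves $J$-torsion objects. There is a natural morphism $\cG\to\sigma_s\cG$, and every morphism from $\cG$ to an object of $D_s$ factors through it. The subcategory $D_s$ is closed under extensions, and both $D_s$ and $D_s[1]$ lie in $D_{s-1}$.

\begin{Lem}\label{hull}
Let $\cF$ be a coherent sheaf on $\fU$, and let $c$ be $1$ or $2$. Suppose that $\depth\cF_\fp\geq\min(c,s-\delta(\fp))$ for all outer $\fp$. Then the kernel of $\cF\to\cH^0(\sigma_s\cF)$ is $I$-torsion. If $c=2$, the cokernel is $I$-torsion as well.
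\end{Lem}

\begin{proof}
We have a distinguished triangle $\cB\to\cF\to\sigma_s\cF$ with $\cB=\DD\tau_{>-s}\DD\cF$. So it suffices to show that $\cH^j(\cB)$ is $I$-torsion for $j<c$. As $\fU$ is quasi-compact, this amounts to $\cB_\fp\in D^{\geq c}$ for all outer $\fp$.

The object $\cB$ is an iterated extension of the objects $(\DD\cE_i)[-i]$, where $i<s$ and $\cE_i=\cH^{-i}(\DD\cF)$. Let $\fq\subset\fp$ be a prime with $(\cE_i)_\fq\neq0$. Then $\fq$ is outer, and Lemma \ref{dual}(b) gives
$$i-\delta(\fq)\geq\depth\cF_\fq\geq\min(c,s-\delta(\fq)).$$
Since $i<s$, we get $\delta(\fq)\leq i-c$. Now Lemma \ref{dual}(c) shows that $(\DD\cE_i)_\fp[-i]\in D^{\geq c}$.
\end{proof}

\begin{Lem}\label{tors}
Let $M$ be a finite $A$-module.

a) A coherent subsheaf of $\widehat M$ with $I$-torsion quotient is the completion of a submodule of $M$.

b) If $\cF$ is coherent and $\alpha:\cF\to\widehat M$ has $I$-torsion kernel and cokernel, then $\cF$ is algebraizable.
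\end{Lem}

\begin{proof}
Coherent sheaves killed by $I^n$ are the same on $U$ and on $\fU$. So in (a) the map from $\widehat M$ to the quotient is the completion of a map of coherent sheaves on $U$. Its kernel extends to a submodule of $M$.

In (b) we may assume, by (a), that $\alpha$ is onto. For large $n$ the Artin--Rees lemma gives $I^n\cF\cap\ker\alpha=0$. Then $\cF$ is the fiber product of $\cF/I^n\cF$ and $\widehat M$ over $\widehat M/I^n\widehat M$. This diagram is the completion of a diagram on $U$, and completion is exact.
\end{proof}

\begin{Lem}\label{nak}
Let $\cG\in D$ and $H=H^j(\cG)$. If $H/IH$ is a finite $A$-module, then so is $H$.
\end{Lem}

\begin{proof}
We use the following facts from \cite[More on Algebra, Derived completion]{St}. The class of derived $I$-complete modules contains the $I$-adically complete ones, and is closed under kernels, cokernels and extensions. A derived $I$-complete module $C$ with $C=IC$ is zero.

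The cohomology of a coherent sheaf on $\fU$ is computed by a finite \v Cech complex with $I$-adically complete terms. Hence $H$ is derived $I$-complete. Choose a map $A^n\to H$ which is onto modulo $I$. Its cokernel $C$ is derived $I$-complete and satisfies $C=IC$.
\end{proof}

\section{Algebraization}

\subsection{Affine stratifications}
The notation of section \ref{prel} remains in force.

\begin{Def}
Let $Y\subset Y'$ be closed subsets of a Noetherian scheme. We say that $Y'-Y$ \emph{has $e$ layers} if there are closed subsets $Y=Y_0\subset\dots\subset Y_e=Y'$ such that each $Y_i-Y_{i-1}$ is affine (possibly empty).
\end{Def}

The choice of scheme structure on $Y_i$ does not matter here. If $Y=V(f_1,\dots,f_d)$, then $X-Y$ has $d$ layers: take $Y_i=V(f_{i+1},\dots,f_d)$.

The following lemma removes one layer at the cost of one unit of depth.

\begin{Lem}\label{step}
Let $K$ and $J=(f_1,\dots,f_r)$ be ideals of $A$ such that $V(J)\subset V(K)$ and $V(K)-V(J)$ is affine. Let $T$ be the cone of $(f_1,\dots,f_r):A^r\to A$. If $\cG\in D_s$ is $K$-torsion, then the canonical morphism $u:\cG\to T\otimes_A\cG$ factors through a $J$-torsion object $\cG'\in D_{s-1}$.
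\end{Lem}

\begin{proof}
Put $W=X-V(J)$. Let $C_n$ be the Koszul complex on $f_1^n,\dots,f_r^n$, placed in degrees $-r,\dots,0$, and put $P_n=\cone(A\to C_n)[-1]$. The direct limit of the duals of the complexes $P_n$ is quasi-isomorphic to the \v Cech complex of the covering of $W$ by the sets $\{f_i\neq0\}$. Put $E=\RHom_\fU(\cG,\cG)$, and regard this complex of $A$-modules as a quasi-coherent complex on $X$. Then
$$\varinjlim_n\Hom(P_n\otimes\cG,\,T\otimes\cG)=\varinjlim_nH^0(P_n^\vee\otimes T\otimes E)=H^0(W,T\otimes E).$$
The composites $P_n\otimes\cG\to\cG\to T\otimes\cG$ define an element $\xi$ of this group. It is the image of $\mathrm{id}_\cG\in H^0(E)$ under the map induced by $A\to T$.

The cohomology of $T\otimes E$ is killed by some power $K^m$. The scheme $W\cap\Spec A/K^m$ is affine, so the cohomology sheaves of $T\otimes E$ have no higher cohomology on $W$. Thus
$$H^0(W,T\otimes E)=\Gamma(W,\cH^0(T\otimes E)),$$
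and the vanishing of $\xi$ can be tested locally on $W$. Over $\{f_i\neq0\}$ the map $A\to T$ is null-homotopic. Hence $\xi=0$.

It follows that $u$ factors through $C_n\otimes\cG$ for large $n$, and this object is $J$-torsion. The target $T\otimes\cG$ is an extension of $\cG^r[1]$ by $\cG$, so it lies in $D_{s-1}$. We can therefore take $\cG'=\sigma_{s-1}(C_n\otimes\cG)$.
\end{proof}

For $\cG\in D$ consider the evaluation maps
$$\varphi^j:H^j(\cG)\otimes_A\cO_\fU\longrightarrow\cH^j(\cG).$$
Since $\cO_\fU$ is flat over $A$, they form a morphism of cohomological functors.

\begin{Prop}\label{key}
Let $K$ be an ideal such that $V(K)\supset Y$ and $V(K)-Y$ has $e$ layers. Let $\cG\in D_s$ be $K$-torsion, and put $t=s-e-1$. Then:

a) $H^j(\cG)$ is a finite $A$-module for $j<t$;

b) $\varphi^j$ is injective for $j<t$;

c) $\varphi^j$ is surjective for $j<t-1$.
\end{Prop}

\begin{proof}
We use induction on $e$.

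Let $e=0$, so that $\cG$ is $I$-torsion. We claim that $H^j(\cG)$ is finite for $j\leq s-2$, and that all the maps $\varphi^j$ are bijective. (This is a form of Grothendieck's finiteness theorem; cf.\ \cite[Corollary 3]{B}.) Both claims are stable under extensions. Now $\DD\cG$ is an iterated extension of objects $\widehat M[i]$, where $i\geq s$ and $M$ is a finite $A$-module killed by a power of $I$. So we may assume that $\cG=\widehat N$, where $N=\RHom_A(M,\omega)[-i]$. As $N$ is $I$-torsion, its cohomology on $U$ and on $\fU$ is the same, and we get a distinguished triangle
$$R\Gamma_Z(N)\to N\to R\Gamma(\fU,\cG).$$
Its first term is $\RHom_A(M,R\Gamma_Z(\omega))[-i]$, which lies in $D^{\geq s}$ by \eqref{norm}. This gives the first claim. The same term vanishes after tensoring with $\cO_\fU$, which gives the second.

Let $e>0$, and choose a chain $Y=Y_0\subset\dots\subset Y_e=V(K)$ with affine differences. Let $J\subset I$ be any ideal with $V(J)=Y_{e-1}$. Lemma \ref{step} gives a factorization
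$$u:\cG\to\cG'\to T\otimes\cG,$$
where $\cG'\in D_{s-1}$ is $J$-torsion. The induction hypothesis applies to $\cG'$ \emph{with the same $t$}. Consider the exact sequence
\begin{equation}\label{les}
H^j(\cG)^r\xrightarrow{(f_1,\dots,f_r)}H^j(\cG)\xrightarrow{\ u\ }H^j(T\otimes\cG)\xrightarrow{\ \partial\ }H^{j+1}(\cG)^r .
\end{equation}
It shows that
\begin{equation}\label{ker}
\ker\bigl(H^j(\cG)\to H^j(\cG')\bigr)\subset JH^j(\cG).
\end{equation}

a) By \eqref{ker}, the module $H^j(\cG)/JH^j(\cG)$ is a subquotient of $H^j(\cG')$. So it is finite for $j<t$, and Lemma \ref{nak} applies.

b) Let $j<t$ and $y\in\fU$, and suppose that $x\in H^j(\cG)\otimes\cO_y$ is killed by $\varphi^j$. By (b) for $\cG'$, the image of $x$ in $H^j(\cG')\otimes\cO_y$ is zero. By \eqref{ker} and flatness, $x\in J(H^j(\cG)\otimes\cO_y)$. The same holds with any power of $J$ in place of $J$. By (a) the $\cO_y$-module $H^j(\cG)\otimes\cO_y$ is finite, and $J\cO_y$ is a proper ideal. So $x=0$ by Krull's intersection theorem.

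c) Let $j<t-1$ and $x\in\cH^j(\cG)_y$. By (c) for $\cG'$, the image of $x$ in $\cH^j(\cG')_y$ lies in the image of $\varphi^j$. Hence $u(x)=\varphi^j(z)$ for some $z\in H^j(T\otimes\cG)\otimes\cO_y$. Then $\varphi^{j+1}(\partial z)=\partial u(x)=0$. Since $j+1<t$, part (b) gives $\partial z=0$. By \eqref{les} we can write $z=u(x')$ with $x'\in H^j(\cG)\otimes\cO_y$. The element $x-\varphi^j(x')$ is killed by $u$, so it lies in $J\cH^j(\cG)_y$. Thus $\varphi^j$ is onto modulo $J$ at $y$, and we conclude by Nakayama's lemma.
\end{proof}

\begin{Thm}\label{main}
Suppose that $X-Y$ has $d$ layers. Let $\cF$ be a coherent sheaf on $\fU$.

a) If $\depth\cF_\fp\geq\min(2,d+3-\delta(\fp))$ for all outer $\fp$, then $\cF$ is algebraizable.

b) Suppose only that $\depth\cF_\fp\geq1$ for all outer $\fp$ with $\delta(\fp)\leq d+1$. If $M$ is a finite $A$-module, then the kernel of any surjection $\widehat M\to\cF$ is the completion of a submodule of $M$.
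\end{Thm}

\begin{proof}
a) Apply Proposition \ref{key} to $\cG=\sigma_{d+3}\cF$, with $K=0$ and $e=d$. Here $t=2$, so $H^0(\cG)$ is finite and $\varphi^0$ is bijective. Thus $\cH^0(\cG)$ is algebraizable. By Lemma \ref{hull} the map $\cF\to\cH^0(\cG)$ has $I$-torsion kernel and cokernel. It remains to use Lemma \ref{tors}(b).

b) Now take $\cG=\sigma_{d+2}\cF$, so that $t=1$ and $\varphi^0$ is injective. Let $L$ be the kernel of the composite $M\to H^0(\cF)\to H^0(\cG)$. By flatness and the injectivity of $\varphi^0$, the kernel of $\widehat M\to\cH^0(\cG)$ is $\widehat L$. So the kernel of $\widehat M\to\cF$ is a subsheaf of $\widehat L$. The quotient embeds in the kernel of $\cF\to\cH^0(\cG)$, which is $I$-torsion by Lemma \ref{hull}. Now use Lemma \ref{tors}(a).
\end{proof}

For $M=A$, part (b) is a Chow theorem for formal subschemes. For ideals with few generators, statements of this kind go back to \cite{F2}.

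\begin{Cor}\label{germs}
In the local case, suppose that $A$ is normal, that $X-Y$ has $d$ layers, and that $\dim A\geq d+3$. Let $V$ run over the open neighborhoods of $U\cap Y$ in $U$. Then the categories of vector bundles and of finite \'etale coverings satisfy
$$\varinjlim_V\mathrm{Vect}(V)\cong\mathrm{Vect}(\fU),\qquad\varinjlim_V\mathrm{FEt}(V)\cong\mathrm{FEt}(U\cap Y).$$
\end{Cor}

\begin{proof}
Since $A$ is excellent, the rings $R_y$ are normal, and $\mathrm{ht}\,\fp+\delta(\fp)=\dim A$. So a vector bundle on $\fU$ satisfies the hypotheses of both parts of Theorem \ref{main}. By (a) it has the form $\widehat M$, and $M$ is locally free near $U\cap Y$.

Let $\alpha:\widehat M\to\widehat N$ be a map of vector bundles. Its graph is the kernel of a surjection $\widehat M\oplus\widehat N\to\widehat N$. By (b) the graph is $\widehat L$ for some $L\subset M\oplus N$. The projection $L\to M$ is an isomorphism near $U\cap Y$, so $\alpha$ extends to some $V$. A map with zero completion vanishes near $U\cap Y$. This proves the first equivalence.

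The second follows. Indeed, finite \'etale coverings of $U\cap Y$ lift uniquely to locally free algebras on $\fU$, and being \'etale is an open condition.
\end{proof}

\begin{Rem}\label{sharp}
The constants in Theorem \ref{main}(a) are sharp for every $d\geq1$, already for regular $A$ and $I=(x_1,\dots,x_d)$.

Let $A=k[[u,v,x_1,\dots,x_d]]$, of dimension $d+2$. The cocycle $1+x_1/uv$ defines a line bundle on $\fU=\{u\neq0\}\cup\{v\neq0\}$. It is nontrivial modulo $I^2$, since units on $U\cap Y$ lift to $A$ and $1/uv$ is nonzero in $H^1(U\cap Y,\cO)$. As $A$ is factorial, this bundle is not algebraizable. So $d+3$ cannot be replaced by $d+2$.

Now let $A=k[[u,v,w,x_1,\dots,x_d]]$, and let $W=V(w,uv-x_1)$. The scheme $W$ is regular and irreducible, of dimension $d+1$. It meets $U\cap Y$ in two closed points $y,y'$. Let $\cF\subset\cO_\fU$ be equal to the ideal of $W$ away from $y'$, and to $\cO_\fU$ away from $y$. Condition \eqref{new} fails at only one prime, where $\delta=d+1$ and the depth is $1$. If $\cF=\widehat M$, then the closed set where $M$ is not free contains the generic point of $W$ but not $y'$, which is absurd.
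\end{Rem}

We turn to projective varieties. Recall from \cite[IV.1]{H2} that a pair $Q\subset P$ satisfies the \emph{effective Lefschetz condition} if completion is an equivalence from germs of vector bundles on neighborhoods of $Q$ to vector bundles on the completion $\widehat P$ of $P$ along $Q$.

\begin{Cor}\label{proj}
Let $P$ be a smooth connected projective variety of dimension $n$ over an algebraically closed field. Let $Q\subset P$ be a nonempty closed subset such that $P-Q$ has $d$ layers, with $d\leq n-2$. Then $(P,Q)$ satisfies the effective Lefschetz condition, and $\pi_1^{et}(Q)\to\pi_1^{et}(P)$ is an isomorphism.
\end{Cor}

\begin{proof}
The cohomological dimension of a scheme is at most its affine stratification number \cite{RV}, so $\cd(P-Q)<n-1$. By \cite[IV.1.1]{H2} it follows that $Q$ meets every effective divisor, and that completion along $Q$ is fully faithful on vector bundles, over $P$ or over any neighborhood of $Q$.

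Let $B$ be a homogeneous coordinate ring of $P$, and let $I$ be the ideal of $Q$. Let $A$ be the $I$-adic completion of $B$, let $Z$ be the vertex, and let $\omega$ be the pull-back of the dualizing complex of $B$ normalized at the vertex. Taking cones, we see that $X-Y$ has $d$ layers. The rings $R_y$ are regular, and $\mathrm{ht}\,\fp+\delta(\fp)=n+1\geq d+3$.

Let $\cF$ be a vector bundle on $\widehat P$. By Theorem \ref{main}(a) its pull-back to $\fU$ is generated by global sections. The module of these sections is
$$\varprojlim_m\ \bigoplus_{k\in\mathbb Z}\Gamma\bigl(Q_m,\cF(k)|_{Q_m}\bigr),\qquad Q_m=\mathrm{Proj}\,B/I^m .$$
The component of degree $k$ of such a section is an element of $\Gamma(\widehat P,\cF(k))$. These components generate $\cF|_Q$. Hence $\cF$ is a quotient of the completion of a finite sum of line bundles $\cO_P(-k)$. The kernel is again a vector bundle, so the same applies to it. Thus $\cF$ is the cokernel of a map between completions of vector bundles on $P$. This map is algebraic by full faithfulness. Its cokernel is locally free near $Q$, and has completion $\cF$.

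As in Corollary \ref{germs}, finite \'etale coverings of $Q$ now correspond to germs of coverings of its neighborhoods. The complement of a neighborhood has codimension at least two, so the last assertion follows from purity of the branch locus.
\end{proof}

\begin{Ex}
Suppose that $P$ is stratified by irreducible affine varieties, the boundary of each stratum being a union of strata. Let $Q$ be the union of the strata of dimension at most two. For $n\geq2$ the filtration by dimension shows that $P-Q$ has $n-2$ layers. So vector bundles on the completion along the 2-skeleton $Q$ are algebraizable, and $Q$ carries the \'etale fundamental group of $P$. There is no restriction on the characteristic or on the singularities of the closures of the strata.
\end{Ex}

\subsection{Cohomological dimension}
We return to the local case, and show that the number of layers in Theorem \ref{main} cannot be replaced by $\cd(A,I)$. The source of the examples is that in characteristic zero cohomological dimension does not detect torsion in the topology of a subvariety. Ottem \cite{Ot} used this to show that the Lefschetz theorem for ample subvarieties fails with integer coefficients.

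We need the following case of a theorem of Ogus \cite[Theorem 4.4]{Og}. Let $S\subset\PP^n_\CC$ be smooth and connected, of dimension $m$ and codimension $d$. Suppose that $H^i(\PP^n,\CC)\to H^i(S,\CC)$ is bijective for $i<m$; it is automatically injective for $i=m$. Then quasi-coherent sheaves on $\PP^n-S$ have no cohomology in degrees $\geq d$.

\begin{Thm}\label{counter}
Let $d\geq2$ and $N=\max(d+3,2d)$. There exist a complete normal local $\CC$-algebra $A$ of dimension $N$ and an ideal $I\subset A$ such that:

a) $U$ is regular, and $U\cap Y$ is a regular divisor in $U$;

b) $\cd(A,I)\leq d$;

c) $\fU$ carries a line bundle $\cF$ which is not algebraizable.
\end{Thm}

\begin{proof}
Put $n=N-1$ and $m=n-d$. We first choose $S\subset\PP^n$ as in Ogus' theorem, carrying a line bundle $\eta$ of order exactly two. For $d=2$ take a smooth non-minimal Enriques surface in $\PP^4$; such surfaces exist, for instance in degree $9$ \cite{DES}. For $d\geq3$ we have $m\geq2$ and $n=2m+1$. Take the quotient of a smooth $m$-dimensional complete intersection by a free involution \cite[Proposition 15]{Se}, and embed it in $\PP^{2m+1}$. The condition on cohomology holds by the Lefschetz theorem for the complete intersection.

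Let $P$ be the blow-up of $\PP^n$ along $S$. Its exceptional divisor $Q$ is a $\PP^{d-1}$-bundle over $S$. Let $\eta_Q$ be the pull-back of $\eta$ to $Q$; it is nontrivial, as its direct image on $S$ is $\eta$. We claim that
\begin{equation}\label{pic}
\eta_Q\ \text{ is not the restriction of a line bundle on }P .
\end{equation}
Indeed, a line bundle on $P$ has the form $\cO(aH+bQ)$, with $H$ the hyperplane class. Suppose its restriction to $Q$ is torsion. Its degree on a line in a fiber of $Q\to S$ is $-b$, so $b=0$. Its degree on a curve in $Q$ which is not contained in a fiber then shows that $a=0$.

Choose a very ample line bundle $L$ on $P$ such that $B=\bigoplus_{k\geq0}\Gamma(P,L^k)$ is generated in degree one. Let $A$ be the completion of $B$ at the vertex, and let $I$ be generated by the homogeneous ideal of $Q$. The ring $A$ is normal of dimension $N$.

Let $\widetilde X$ be the base change to $X$ of the total space of $L^{-1}$, regarded as a scheme over $\Spec B$. It is proper over $X$ and has an affine morphism $\rho:\widetilde X\to P$. The zero section identifies $P$ with a Cartier divisor in $\widetilde X$, whose normal bundle is $L^{-1}$ and whose complement is $U$. Likewise $\widetilde Y=\rho^{-1}(Q)$ contains $Q$ as a Cartier divisor with complement $U\cap Y$. All closed points of $\widetilde X$ and $\widetilde Y$ lie on these divisors, which are regular. Hence $\widetilde X$ and $\widetilde Y$ are regular, and (a) follows.

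The scheme $X-Y$ is the complement of a Cartier divisor in $\rho^{-1}(P-Q)$. So it is affine over $P-Q=\PP^n-S$. By Ogus' theorem $H^{i+1}_I(M)=H^i(X-Y,M)=0$ for $i\geq d$ and every $A$-module $M$. This is (b).

The line bundle $\rho^*\eta_Q$ defines an \'etale double covering of $U\cap Y$, which lifts uniquely to $\fU$. The anti-invariant part of its structure sheaf is a line bundle $\cF$ on $\fU$ with $\cF/I\cF\cong\rho^*\eta_Q$.

Suppose that $\cF\cong\widehat M$. Then $M$ is free of rank one at the points of $U\cap Y$. Since $\widetilde X$ is regular, the double dual of $M$ is a line bundle on $U$, and it extends to a line bundle $\cL$ on $\widetilde X$. The bundles $\cL|_{\widetilde Y}$ and $\rho^*\eta_Q$ are isomorphic away from the irreducible divisor $Q$ of the regular scheme $\widetilde Y$. So $\cL|_{\widetilde Y}\cong\rho^*\eta_Q\otimes\cO(kQ)$ for some $k$. Restricting to $Q$ we get $\eta_Q\cong(\cL|_P\otimes L^k)|_Q$, which contradicts \eqref{pic}.
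\end{proof}

\begin{Rem}
For the bundle of Theorem \ref{counter} we have $\depth\cF_\fp+\delta(\fp)=N\geq d+3$ for all $\fp$, so \eqref{old} holds. The proposition in \cite{St} also has a version whose hypothesis is the so-called $(d+1,d+2)$-inequalities. These follow from \eqref{old} together with one more requirement: $\depth\cF_\fp+\dim\overline{\{y\}}>d+1$ whenever $\fp\subset R_y$ is outer and $\fp+IR_y$ is primary to the maximal ideal. In our example $IR_y$ is principal, so such a prime has $\dim R_y/\fp=1$, and the left-hand side equals $N-1\geq d+2$. Thus both versions become false when $d$ equations are replaced by $\cd(A,I)\leq d$.
\end{Rem}

\begin{Rem}
Theorem \ref{counter} shows that under the assumption $\cd(A,I)\leq d$ even dimension $2d$ is not enough for algebraization. We do not know whether some larger function of $d$ is enough.
\end{Rem}

\end{document}
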